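\documentclass[12pt]{article}
\begin{document}
\begin{center}
{\Large \bf Exactly Sonic Outflow from a\\[.4cm]
Detonating Quark-Gluon Plasma}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip .5cm
\begin{abstract}
We show that hadrons can leave a detonation front at exactly the velocity of sound without tuning of the dissipation in the front. The front is resolved by an order parameter, coupled to a relativistic fluid with a friction coefficient $\eta$, and a shock is allowed to stand inside it. For a general class of convex equations of state at finite baryon density we prove the following.
\begin{description}
\item[{\rm a)}] Barring one exceptional identity, every sonic (Jouguet) detonation which produces entropy has a steady profile for a whole interval of $\eta$. Only one value of $\eta$ gives a profile without a shock.
\item[{\rm b)}] Next to an adiabatic sonic front such profiles exist down to $\eta=0$.
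\item[{\rm c)}] For a bag equation of state with strong supercooling and a small change in the number of degrees of freedom, there is an explicit interval of $\eta$ in which the sonic detonation is the only steady self-sustained front.
\end{description}
\end{abstract}
\newpage

The conversion of a quark-gluon plasma into hadrons across a thin front has been studied since the work of Van Hove \cite{vanhove} and of Gyulassy et al.\ \cite{gyulassy}. Bili\'c, Cleymans, Suhonen and von Oertzen \cite{bilic} applied the idea to the CERN data on strange particles. Assuming that the front conserves entropy, they found numerically a detonation from a supercooled bag plasma into a superheated resonance gas. Near $T=200$ MeV and $\mu_B=300$ MeV the velocity of the hadrons relative to the front came out close to their velocity of sound,
$$
v_h=c_h .
\eqno(1)
$$
This is the Jouguet condition. In that calculation it holds where two curves happen to cross.

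In chemical detonations eq.~(1) has a dynamical origin, since a shock leads the reaction zone \cite{landau}. Steinhardt \cite{steinhardt} adopted it for phase transitions. Laine \cite{laine} then showed that the chemical argument does not carry over, and that weak detonations, with $v_h>c_h$, are possible. The accepted growth modes are now weak deflagrations, Jouguet deflagrations (hybrids) and weak detonations \cite{ksl,espinosa}. The Jouguet detonation is treated as a single limiting solution \cite{membiela}, and eq.~(1) as an unrealistic way of fixing the velocity \cite{ai}. Simulations show the velocity jumping past its Jouguet value as the friction is varied \cite{ksl2,krajewski}. Recent work with general equations of state or conserved charges \cite{mateos,heikinheimo} treats the front and the shock as separate discontinuities. In that description the flow next to the front, and the entropy produced in it, change abruptly at the Jouguet velocity \cite{sanchez,heikinheimo}.

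Here we use the standard model of a front of finite width \cite{ignatius} and look for solutions in which the shock stands {\em inside} the front. The idea is borrowed from the Zeldovich--von Neumann--D\"oring theory of combustion \cite{landau}, and sonic profiles for a range of parameters are familiar from chemical models \cite{majda}. For a phase transition the order parameter obeys a wave equation and runs ahead of the shock, so that the position of the shock becomes an additional unknown. To our knowledge these solutions have not been obtained before. They have three notable properties.
\begin{enumerate}
\item Eq.~(1) holds exactly, and no assumption is made about the entropy produced.
\item Over an interval of $\eta$ the velocity of the front and the temperature and chemical potentials of the hadrons do not depend on $\eta$. Only the interior of the front responds.
\item They can exist when none of the three accepted modes does.
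\end{enumerate}
All our statements concern steady fronts. We do not prove stability in time.

Let $n$ be the baryon density, $\sigma=s/n$ the entropy per baryon, and $\phi$ an order parameter equal to 0 in the plasma and 1 in the hadronic phase. Other charges, such as strangeness, keep a fixed ratio to $n$ and act as parameters. The energy density $\epsilon(n,\sigma,\phi)$ is smooth, and
$$
d\epsilon=h\,dn+nT\,d\sigma+F\,d\phi,\qquad w=\epsilon+P=nh,\qquad c^2={n h_n\over h}.
\eqno(2)
$$
Subscripts $n,\sigma,\phi$ on $h$, $c$ and $F$ denote partial derivatives. Baryon number and the total energy-momentum of fluid and field are conserved. The field obeys $\partial_\mu\partial^\mu\phi+F=-\eta\,u^\mu\partial_\mu\phi$ with $\eta\geq0$. In the rest frame of a steady plane front, with $u=\gamma v>0$ and $y=d\phi/dx$, this gives
$$
nu=j,\qquad w\gamma^2v=E,\qquad Ev+P+{\textstyle{1\over2}}y^2=\Pi ,
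\eqno(3)
$$
$$
{dy\over dx}=F+\eta uy ,
\eqno(4)
$$
with constant fluxes $j,E,\Pi$. By a {\em profile} we mean a solution in which $\phi$ rises monotonically from 0 to 1. Both $\phi$ and $y$ are continuous, while the fluid may pass through a compressive shock.

We fix a supercooled state $q$, and take the fluxes of its Jouguet detonation. The plasma then enters with velocity $v_J$, and the hadrons leave in a state $J$ which satisfies eq.~(1). The first two equations (3) give $n=j/u$ and $h=E/j\gamma$, and so determine the fluid state from $\phi$ and $v$. The third reads
$$
{\textstyle{1\over2}}y^2=K(\phi,v)\equiv\Pi-Ev-P .
\eqno(5)
$$
We make the following assumptions for the states in and near a rectangle $0\leq\phi\leq1$, $v_0\leq v\leq v_J$.
\begin{description}
\item[{\rm (A)}] At fixed $\phi$ the fluid is causal and convex: $T>0$, $h_\sigma>0$, $0<c<1$ and $nc_n>-c(1-c^2)$.
\item[{\rm (B)}] $F$ vanishes identically at $\phi=0$ and $\phi=1$. Both end states are locally stable, so that $F_\phi>0$ at $q$ and at $J$. Adiabatic compression opposes hadronization: $F_n>0$ for $0<\phi<1$.
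\item[{\rm (C)}] The flow is supersonic on the upper edge of the rectangle. It is subsonic, with $K<0$, on the lower edge. One has $\max_vK>0$ for $\phi<1$. There is no third phase: at any supersonic point with $K=F=0$ and $0<\phi<1$, $dF/d\phi<0$ along the curve $K=0$.
\end{description}
The first part of (B) does not restrict the two bulk pressures. They can be joined as $P=(1-f)P_q+fP_h-W$, where $f(\phi)$ rises from 0 to 1 and $f'=W=W'=0$ at both ends. Then $F_n>0$ says that $P_q-P_h$ grows under compression. An explicit family satisfying (A)--(C) is given below.

At fixed fluxes, $n\,dh=-E\,dv$ and $d\ln n=-\gamma^2dv/v$. Together with eq.~(2) this gives
$$
dK=nT\,d\sigma+F\,d\phi,\qquad
h_\sigma\,d\sigma={h\gamma^2\over v}(c^2-v^2)\,dv-F_n\,d\phi .
\eqno(6)
$$
Where $v=c$ one has $\partial(c-v)/\partial v=-1-nc_n/[c(1-c^2)]<0$. Hence there is one sonic point for each $\phi$, and both $K$ and $\sigma$ are maximal there. We mark sonic values by a star and put $y_*=\sqrt{2K_*}$. By eq.~(6), $\sigma_*$ decreases with $\phi$, so that
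$$
\sigma_*(\phi)>\sigma_J\qquad(\phi<1).
\eqno(7)
$$
At $\phi=1$ we have $K_*=dK_*/d\phi=0$. Thus $y_*=O(1-\phi)$, and $J$ is the only state with $\phi=1$ and $K\geq0$.

For given $\phi$ and $y<y_*$ there is one subsonic state $(-)$ and at most one supersonic state $(+)$. On each branch $\sigma$ increases with $y$. A jump from $+$ to $-$ conserves all fluxes, and it is an admissible shock. Indeed, at equal $\sigma$ the subsonic state is denser, and so has the larger value of $dK/d\sigma=nT$, because $\partial(nT)/\partial n=h_\sigma>0$. Integrating down from the sonic point gives $\sigma_->\sigma_+$ at equal $K$. We denote by $N$ the subsonic state with $\phi=y=0$. It is the state behind an ordinary shock of velocity $v_J$ in the plasma.

Away from shocks, eqs.~(4) and (6) give
$$
{d\sigma\over d\phi}=\eta\,{uy\over nT},
\eqno(8)
$$
$$
{h\gamma^2\over v}(c^2-v^2)\,{dv\over d\phi}=F_n+\eta\,h_\sigma{uy\over nT}>0 .
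\eqno(9)
$$
So $v$ decreases in supersonic flow and increases in subsonic flow. A solution which reaches the sonic line at $\phi<1$ cannot be continued, since $\sigma$ cannot fall while $\sigma_*$ does.

Two solutions are needed. The first leaves the plasma. On the supersonic branch $q$ is a saddle point of eq.~(4). Its unstable manifold is a curve $y_q(\phi)$ with initial slope $k>0$, where $k^2-\eta uk=F_\phi$. It depends continuously on $\eta$. It also increases strictly with $\eta$, because $k$ does, and because $dy/d\phi=F/y+\eta u$ prevents two such curves from meeting. By eq.~(9) it stays in the rectangle and has a limit at the end $\phi_R(\eta)$ of its interval of existence. There are three possibilities:
\begin{itemize}
\item it {\em stalls}, with $y_q\to0$ at $\phi_R<1$;
\item it {\em chokes}, with $y_q\to y_*$ at $\phi_R<1$;
\item it {\em arrives} at $J$, with $\phi_R=1$.
\end{itemize}
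It cannot stall at a point where $F=0$. By (C) and eq.~(6), such a point is a strict local minimum of $\sigma$ in the $(\phi,y)$ plane, and $\sigma$ does not decrease along the flow. At a stall, therefore, $F<0$ and the orbit crosses $y=0$ transversally. At a choke, eq.~(9) is regular with $v$ as independent variable, and the orbit crosses the sonic line transversally. Stalling and choking thus occur for open sets of $\eta$.

The second solution enters $J$ from the subsonic side. Since $J$ is a singular point, we construct it from eq.~(8). Let $\sigma_0(\phi)$ be the entropy of the subsonic state with $y=0$. Near $J$ we have $F<0$ for $\phi<1$, so $\sigma_0$ increases to $\sigma_J$ by eq.~(6). Write $uy/nT=\Theta(\phi,\sigma)$ for $\sigma_0\leq\sigma\leq\sigma_*$. Near $J$ this function increases with $\sigma$, since $\sigma$, $u$ and $y$ increase with $v$ while $nT$ decreases. Extend it by zero below $\sigma_0$ and by its sonic value above $\sigma_*$.

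The equation $d\sigma/d\phi=\eta\Theta$ with $\sigma(1)=\sigma_J$ then has a solution for $\phi<1$, by Peano's theorem. Because $\Theta$ is monotonic, the difference of two solutions cannot grow as $\phi$ decreases. The solution is therefore unique and continuous in $\eta$. It satisfies $\sigma\leq\sigma_J<\sigma_*$. It also satisfies $\sigma>\sigma_0$, for $\sigma-\sigma_0$ decreases with $\phi$ wherever it is not positive, and yet vanishes at $\phi=1$.

We have thus obtained a subsonic solution $y_h(\phi)$ of eq.~(4), which we continue backwards to a maximal interval $(\phi_L,1)$. By eq.~(7) it never becomes sonic. Either $\phi_L=0$, or $y_h$ vanishes at $\phi_L$. In the latter case $F\geq0$ at that point, since $d(y^2/2)/d\phi\to F$.

Suppose that $y_q=y_h>0$ at some $\phi$. We may then follow $y_q$ up to this point, pass through the shock, and follow $y_h$ to $J$. The result is a profile of the Jouguet detonation, extending over all $x$. An intersection of two curves survives small changes of $\eta$ if they cross, and this is why no tuning is needed. Let $\phi_t$ be the largest $\phi<1$ at which $F\geq0$ in the subsonic state with $y=0$.

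\medskip\noindent
{\bf Theorem 1.} {\em Assume (A)--(C) and $\sigma_J>\sigma_q$.
\begin{description}
\item[{\rm (i)}] The Jouguet detonation has a profile without a shock for exactly one value $\eta_0>0$.
\item[{\rm (ii)}] It has a profile with one internal shock for every $\eta$ in an open interval with end point $\eta_0$, unless the profile in (i) satisfies
$$
F_++\eta_0u_+y=F_-+\eta_0u_-y\qquad\mbox{for all }0<\phi<1 .
\eqno(10)
$$
\item[{\rm (iii)}] If $\sigma_N>\sigma_J$, eq.~(10) cannot hold. If also $\phi_R(0)>\phi_t$, there is a profile with one internal shock for every $0\leq\eta<\eta_0$.
\end{description}}

To prove (i), note that $y_q$ stalls at $\eta=0$, because its entropy remains $\sigma_q<\sigma_J$. For $\eta>0$ it lies above that curve. Unless it chokes before $\phi_R(0)$, eq.~(8) gives it an entropy gain of at least a constant times $\eta$. As $\sigma$ is bounded on the rectangle, it chokes for large $\eta$. Two disjoint non-empty open sets cannot cover $[0,\infty)$, so it arrives for some $\eta_0>0$.

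If it arrived for two values, the larger would give the larger $y$ and $\sigma$ at every $\phi$. The factor $u/nT$ has the same limit at $J$ for both. By eq.~(8) the positive difference of the entropies would then increase near $\phi=1$, whereas it must tend to zero. Hence $\eta_0$ is unique, and $y_q$ stalls for $\eta<\eta_0$ and chokes for $\eta>\eta_0$.

For (ii), take $\eta=\eta_0$. If $y_h=y_q$ throughout $(\phi_L,1)$, then $\phi_L=0$ and eq.~(10) follows from eq.~(4). Otherwise the curves differ at some $\phi_0$ in this interval, and the sign of the difference persists for $\eta$ near $\eta_0$. If $y_h>y_q$ at $\phi_0$, take $\eta$ slightly above $\eta_0$. Then $y_q$ chokes beyond $\phi_0$, at a point where $y_q=y_*>y_h$. If $y_h<y_q$ at $\phi_0$, take $\eta$ slightly below $\eta_0$. Then $y_q$ stalls beyond $\phi_0$, at a point where $y_h>0$. In both cases the curves intersect.

For (iii), eq.~(10) would give a subsonic solution from $N$ to $J$, which is impossible if $\sigma_N>\sigma_J$. Moreover all subsonic states with $\phi=0$ have $\sigma\geq\sigma_N$, so $y_h$ vanishes at some $\phi_L>0$. For $\eta<\eta_0$ we then have $\phi_L\leq\phi_t<\phi_R(0)\leq\phi_R(\eta)<1$. The difference $y_q-y_h$ is positive at $\phi_L$ and negative at $\phi_R$. This completes the proof.

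The situation singled out in Ref.~\cite{bilic} is a front which is both sonic and adiabatic, $\sigma_J=\sigma_q$. It lies on the edge of the region covered by (iii). First, $\sigma_N>\sigma_q=\sigma_J$ there. Second, $\phi_R(0)=1$. Choking is excluded by eq.~(7), so suppose that $y_q$ stalled, and follow the supersonic curve $K=0$ onwards from that point. By (C), $F$ stays negative on this curve, so $\sigma$ rises above $\sigma_q$. The curve cannot leave through the upper edge, where $\sigma\leq\sigma_q$ by eq.~(6). It would reach $J$ with $\sigma_J>\sigma_q$, a contradiction.

Both inequalities in (iii) persist along any continuous family of Jouguet detonations satisfying (A)--(C). Hence {\em all members close to the adiabatic one, with $\sigma_J>\sigma_q$, have a profile at zero friction and at every $\eta<\eta_0$}. At $\eta=0$ the flow is adiabatic except at the shock, which stands wherever it produces the entropy that eq.~(1) requires.

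For explicit results we take the bag equation of state with a varying number $g(\phi)$ of degrees of freedom, similar to that used in simulations \cite{cutting}:
$$
\epsilon=U(\phi)+g(\phi)^{-1/3}n^{4/3}e(\sigma),\qquad \epsilon=3P+4U ,
\eqno(11)
$$
with $e'>0$. We may extend $e$ so that it takes all positive values, since our profiles only contain entropies $\sigma\geq\sigma_q$. We have $c^2=1/3$ and
$$
F=U'+Aw,\qquad A=-{g'\over4g},\qquad
\Lambda\equiv\int_0^1A\,d\phi={1\over4}\ln{g(0)\over g(1)} .
\eqno(12)
$$
Let $U(0)=B$ and $U(1)=0$. At both ends let $U'=A=0$ and $U''>0$, and in between let $A>0$. We suppose that $U>B$ on an interval $(0,\phi_B)$ with $U(\phi_B)=B$, and that beyond this barrier
$$
U'+Aw_N<0\qquad(\phi_B\leq\phi<1).
\eqno(13)
$$

Put $Z=U-y^2/2$ and $G(v)=(1-\sqrt3\,v)^2/4v$. For any front, with any fluxes, eqs.~(3) and (4) become
$$
w=E\,{1-v^2\over v},\qquad E\,[G(v)-G(v_h)]=Z,\qquad -{dZ\over d\phi}=Aw+\eta uy .
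\eqno(14)
$$
Thus $Z$ falls from $B$ to 0 across the front. For the Jouguet fluxes, $G(v_h)=0$, $E_J=B/G(v_J)$ and $K_*=U$. The equation $E_JG(v)=Z$ has two roots $v_\pm(Z)$, with $v_+(B)=v_J$ and $v_-(B)=v_N=1/(3v_J)$.

Assumptions (A)--(C) now hold. At $q$, $F_\phi\geq U''>0$. At $J$, $F_\phi=U''+A'w_J$ is positive, since $U''>0$, $U''+A'w_N\geq0$ by eq.~(13), and $w_J<w_N$. States with $y=0$ and $\phi_B\leq\phi<1$ have $Z\leq B$ and $w\leq w_N$, and hence $F<0$, on both branches. For $0<\phi<\phi_B$ the rectangle contains no supersonic state with $y=0$. This gives (C). Since $Z<B$ along $y_q$, it also gives $\phi_t<\phi_B<\phi_R(0)$.

At fixed fluxes, $e(\sigma)^3$ is proportional to $g\,v(1-v^2)$. As $v_N>1/3$, we find $\sigma_N>\sigma_J$ whenever $g(0)/g(1)\geq3\sqrt3/4$. Under this condition and eq.~(13), {\em every Jouguet detonation which produces entropy has a profile for all $0\leq\eta\leq\eta_0$}. This includes the usual ratio $37/3$ between two-flavour plasma and massless pions.

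We now turn to the question whether sonic outflow can be forced. The other steady flows which need no piston are the three accepted modes \cite{laine,ksl,espinosa}. In a weak detonation the front runs into undisturbed plasma. In a deflagration it runs subsonically into plasma compressed by a shock further ahead, and the hadrons are either left at rest or have $v_h=c$. Define
$$
H_\pm=\int_0^B{dZ\over u_\pm(Z)},\qquad
\tau_0=\int_0^1\sqrt{2U}\,d\phi,\qquad
\tau_1=\int_0^{\phi_B}\sqrt{2(U-B)}\,d\phi .
\eqno(15)
$$

\medskip\noindent
{\bf Theorem 2.} {\em For the equation of state (11), assume eq.~(13) and
$$
{H_+\over\tau_1}<\eta<{H_--\Lambda w_N/u_N\over\tau_0}.
\eqno(16)
$$
Then the Jouguet detonation has a profile with an internal shock. No weak detonation, weak deflagration or hybrid has a profile, whether the surrounding self-similar flow is plane or spherical.}
\medskip

The proof rests on two estimates. Consider first a supersonic solution which starts at $\phi=0$, $Z=B$ and has $Z\geq0$ and $u\geq u_+(Z)$. On $(0,\phi_B]$ it has $y>\sqrt{2(U-B)}$. If it extended to $\phi_B$, dividing the last of eqs.~(14) by $u_+$ and integrating would give
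$$
H_+\geq\eta\tau_1 ,
\eqno(17)
$$
contrary to eq.~(16). Hence $y_q$ chokes before $\phi_B$. A weak detonation has inflow velocity $v_q>v_J$ and $E>E_J$, so that
$G(v)=G(v_q)-(B-Z)/E\geq Z/E_J$. It therefore has $u\geq u_+(Z)$, and is excluded.

Consider next a subsonic solution with $u\leq u_-(Z)$ and $w\leq w_N$, along which $Z$ covers all of $[0,B]$. We have $y\leq\sqrt{2U}$ and $u_-\geq u_N$. Dividing by $u_-$ and integrating gives
$$
H_-\leq\Lambda w_N/u_N+\eta\tau_0 ,
\eqno(18)
$$
again contrary to eq.~(16). Hence $Z<B$ along $y_h$, including its end point. This curve cannot vanish for $\phi\leq\phi_B$, where $U\geq B$. Nor can it vanish for $\phi_B\leq\phi<1$, where $F<0$. So $y_h>y_q=0$ at $\phi=0$, while $y_h<y_q$ where $y_q$ chokes. The curves intersect, and the profile exists.

It remains to exclude deflagrations. Let $w_a$ and $v_a$ describe the plasma just ahead of the front. It suffices to show that
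$$
w_a\leq w_N,\qquad v_a\leq v_N .
\eqno(19)
$$
For then $E\leq E_J$, and eq.~(14) gives $G(v)\geq Z/E_J$ and $w\leq w_a$. The conditions leading to eq.~(18) are thus met. We shall use the jump condition which follows from eq.~(14),
$$
{4B\over w_a}=\gamma_a^2\Big(1-{v_a\over v_h}\Big)(1-3v_av_h)\leq\gamma_a^2(1-\sqrt3\,v_a)^2 .
\eqno(20)
$$
It holds with equality for the transition from $N$ to $J$. The right side decreases with $v_a<c$, so the first inequality in (19) implies the second.

Let $\theta$ be the rapidity of the fluid relative to the undisturbed plasma. A plane shock which produces this rapidity leaves behind it an enthalpy density $w_s=rw_q$ and a velocity $v_s$ relative to the shock, where
$$
\sinh\theta={\sqrt3\,(r-1)\over4\sqrt r},\qquad
v_s^2={r+3\over3(3r+1)},\qquad
{d\ln w_s\over d\theta}=2v_s\,{3r+1\over r+1}\geq4v_s .
\eqno(21)
$$
Both $w_s$ and the shock velocity $1/(3v_s)$ increase with $\theta$. We claim that, with $\theta$ taken just ahead of the front,
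$$
w_a\leq w_s(\theta),\qquad v_a\leq v_s(\theta).
\eqno(22)
$$
In plane flow the first is an equality, and the second says that the front does not overtake the shock. In spherical flow $\theta$ increases inwards from the shock, and $d\ln w=4\bar v\,d\theta$ \cite{espinosa,ai}. Here $\bar v$ is the velocity, relative to the local fluid, of a surface on which radius divided by time is constant. This surface is slower than the leading shock, and so slower than a plane shock with the local value of $\theta$. Hence $\bar v\leq v_s(\theta)$, and eq.~(21) gives eq.~(22).

The state $N$ corresponds to $\theta_N={\rm artanh}\,v_J-{\rm artanh}\,v_N$. If $\theta\leq\theta_N$, then $w_a\leq w_N$ at once. If $\theta>\theta_N$, then $v_a<v_N$, and moreover
$$
v_a/v_h<v_N/c .
\eqno(23)
$$
This is clear for a hybrid. For a weak deflagration, $v_a/v_h=\tanh(\chi-\theta)/\tanh\chi$ with $\chi={\rm artanh}\,v_h$. This ratio increases with $\chi$ and decreases with $\theta$. Eq.~(23) follows because $\chi\leq{\rm artanh}\,c$ and $\theta>{\rm artanh}\,c-{\rm artanh}\,v_N$. We also have
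$$
\gamma_a^2(1-3v_av_h)\geq\gamma_a^2(1-\sqrt3\,v_a)>\gamma_N^2(1-\sqrt3\,v_N).
\eqno(24)
$$
Inserting eqs.~(23) and (24) in eq.~(20) gives $w_a<w_N$. This proves eq.~(19), and with it Theorem 2.

The origin of the interval (16) is simple. The shock slows the fluid, so the part of the front behind it feels less friction. By changing its position, the shock adjusts the total friction to the driving force. One always has $H_->\sqrt2\,B>H_+$. The interval is therefore non-empty at any $v_J$ if the barrier is high, so that $\tau_1/\tau_0$ is close to 1, and $\Lambda$ is small.

The integrals are elementary:
$$
H_\pm=E_J\,[\Phi(v_\pm(B))-\Phi(c)],\qquad
4\Phi(v)={1\over\gamma}\Big(3+{1\over2v^2}\Big)-{7\over2}\,{\rm artanh}\,{1\over\gamma}.
\eqno(25)
$$
As an example take
$$
U=B(1-\phi)^2(1+2\phi+120\phi^2),\qquad A=6\Lambda\phi(1-\phi).
\eqno(26)
$$
Then $\phi_B=0.9$, and eq.~(13) holds if $\Lambda w_N<33B$. For $g(0)/g(1)=37/3$, entropy production requires $v_J>0.98$, which gives $w_N<21B$. Theorem 1(iii) then applies at every supercooling for which $\sigma_J>\sigma_q$.

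For Theorem 2, use $U\leq B(1-\phi)^2(1+\sqrt{120}\,\phi)^2$ and, on the barrier, $U-B\geq120B\phi^2(0.9-\phi)^2$. These give $\tau_0<3.29\sqrt B$ and $\tau_1>1.88\sqrt B$. Choose $v_J=12/13$, for which $B$ is 0.81 times the thermal energy density of the plasma. Then $H_+=0.767B$, $H_-=2.162B$, $w_N=24.8B$ and $w_N/u_N=64.0B$. With $\Lambda=0.005$, the sonic detonation is the only steady mode at least for
$$
0.41\leq\eta/\sqrt B\leq0.55 .
\eqno(27)
$$

Some limitations should be stated. Theorem 2 needs a small change in the number of degrees of freedom. It is relevant to strongly supercooled cosmological transitions, and does not cover the conversion of plasma into pions. In that case we have proved existence only, and the sonic front may coexist with other fronts or be unstable. We have assumed a first-order transition, neglected viscosity, and taken the order parameter to have fixed values in the two phases. The last assumption does not hold for the potentials simulated in Refs.~\cite{ksl2,krajewski}. We have not checked (A)--(C) for the particular resonance gas of Ref.~\cite{bilic}, and we add nothing to the observation made there on the continuity of $\mu_B$.

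In summary, the sonic outflow which appeared in Ref.~\cite{bilic} as a numerical coincidence is an exact property of a whole family of steady fronts. These fronts contain a shock. They exist for an interval of friction coefficients for a general class of equations of state, and next to the adiabatic sonic front they need no friction at all. For a bag equation of state there is an explicit range in which they are the only steady self-sustained fronts. The usual list of three growth modes must therefore be supplemented by the Jouguet detonation.

\end{document}
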